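# THE OPTIMAL CONSTANT IN THE THICK-THIN DECOMPOSITION FOR QUADRATIC DIFFERENTIALS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

A quadratic differential $q$ on a Riemann surface $S$ comes with two metrics: its own flat metric and the hyperbolic metric $\sigma$ of $S$. Many arguments in Teichmüller theory pass between them by means of a theorem of Rafi [Raf07]. On each thick piece of $S$, the flat length of a curve is its hyperbolic length times a scale factor, up to a multiplicative error bounded in terms of the topology of $S$ and the thickness. This paper determines how large that error is.

Let $S$ have genus $g$ and $n$ punctures, and put $N=|\chi(S)|=2g-2+n$. Quadratic differentials are nonzero and holomorphic, with at most simple poles at the punctures. Fix $0<\epsilon<2\operatorname{arcsinh}1$. A *thick piece* $Y$ is a component of the complement of the closed geodesics of length less than $\epsilon$. We exclude pairs of pants, which contain no essential curves. Set
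$$D(q,Y)=\sup_{\alpha,\beta}\frac{l_q(\beta)/l_\sigma(\beta)}{l_q(\alpha)/l_\sigma(\alpha)},\qquad K(Y)=\sup_q D(q,Y),$$
where $\alpha,\beta$ range over the essential curves in $Y$.

If $\lambda$ and $s$ are the least flat and the least hyperbolic length of such a curve, then $\lambda/s$ lies between the infimum and the supremum of $l_q/l_\sigma$. So $l_q$ agrees with $(\lambda/s)\,l_\sigma$ up to the factor $K(Y)$, and no choice of scale factors does better than $K(Y)^{1/2}$. The main theorem gives the order of $\log K(Y)$. Throughout, $c$ and $C$ denote positive absolute constants.

**Theorem 1.** *Every thick piece satisfies*
$$\log K(Y)\le C\,\frac{|\chi(S)|\,|\chi(Y)|}{\epsilon}.$$
*Conversely, for every $\epsilon$ and every topological type of pair $(S,Y)$ with $N\ge3$, there is a hyperbolic structure in which $Y$ is a thick piece and $\log K(Y)\ge c\,|\chi(S)|\,|\chi(Y)|/\epsilon-C$.*

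The leading coefficient can also be computed.

**Theorem 2.** (1) *Over all thick pieces of all surfaces of type $(g,n)$,*
$$\sup\log K(Y)=\frac{\pi^2}{\epsilon}\Big(N^2-\frac{n^2}{2}\Big)+O\Big(\frac N\epsilon+N^2\Big).$$
(2) *Over all closed surfaces of genus $g$ and systole at least $\epsilon$,*
$$\sup\log K(S)=\frac{3\pi^2(g-1)^2}{\epsilon}+O(g^2+|\log\epsilon|).$$

**Corollary 3.** *Let $\epsilon\le c$. Among area one quadratic differentials on closed surfaces of genus $g$ and hyperbolic systole at least $\epsilon$, the least flat length of an essential curve is*
$$\exp\big(-3\pi^2(g-1)^2/\epsilon+O(g^2+|\log\epsilon|)\big).$$

The next two theorems estimate $K$ on each individual surface. Let $R(Y)$ be the greatest extremal distance, or electrical resistance, between two small discs centred in $Y$ away from its ends. The precise definition is in Section 4.

**Theorem 4.** *For every thick piece, with $R=R(Y)$,*
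$$\tfrac\pi2(N-2)R-C\big(N+\log(2+R)\big)\le\log K(Y)\le 2\pi NR+CN.$$
*If $N\ge3$ and $Y$ contains an essential curve of hyperbolic length at most $s_0$, then $1+\log K(Y)$ is comparable to $NR$, with constants depending only on $s_0$.*

One always has $R(Y)\ge c$, and $s_0$ can be bounded in terms of the topology of $Y$. Thus $K(Y)\ge e^{cN-C}$ for *every* thick one-holed torus or four-holed sphere in *every* surface. In particular, Rafi's constant cannot be made to depend on $Y$ alone.

For closed surfaces no bound $s_0$ is needed. Given a smooth essential curve $a$, let $V_a$ vanish on $a$ and have hyperbolic Laplacian $-1$ elsewhere. This is the expected time for Brownian motion to hit $a$. Put $T(S)=\sup_a\max V_a$, and regard $S$ as a single thick piece by taking $\epsilon$ below its systole.

**Theorem 5.** *Every closed surface of sufficiently large genus satisfies $T(S)\ge cg/\log g$ and*
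$$\Big(\frac12-\frac{C\log g}{\sqrt g}\Big)T(S)\le\log K(S)\le\Big(1+\frac{C\log g}{\sqrt g}\Big)T(S).$$

We do not determine the term of order $N/\epsilon$ in Theorem 2(1), nor the exact factor between $1/2$ and $1$ in Theorem 5.

Rafi's proof rests on a collar lemma [Raf05] derived from Minsky's expanding annuli [Min92], and it does not track the constants. Eskin, Kontsevich and Zorich [EKZ14, §4] refined the comparison for fixed topology. Barthelmé and Erchenko [BE19] extended it to nonpositively curved conformal metrics. Their Theorem 2.4 is an explicit lower bound for the systole of such a metric of area one, with exponent about $-2\pi^2(N^2+3N)/\epsilon$. So the order $N^2/\epsilon$ appears there as a one-sided bound, which they describe as far from optimal. Zhang [Zha26] recently showed that the least flat length of a hyperbolic systole of length $\epsilon$ lies between $a_ge^{-b_g/\epsilon}$ and $e^{-c/\epsilon}$, with $a_g,b_g$ unspecified. Corollary 3 gives the exact rate for the shortest flat curve.

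Our proofs use potential theory for the conformal factor and do not rely on Rafi's theorem. Several ideas are borrowed. Lemma 8 is a form of the classical length–area argument. Theorem 4 is modelled on the commute time identity for graphs [CRRST96]. Two lower bounds use peak sections, as in [Tia90]. The piecewise linear functions of Section 5 and the gluing of Section 7 are familiar from the theory of twisted differentials [BCGGM19].

Section 2 collects background. Section 3 attaches a local size to each point and shows that $\log D(q,Y)$ is essentially its oscillation. Section 4 proves Theorems 1 and 4, Section 5 the upper bounds in Theorem 2, and Section 6 Theorem 5. The examples in the last section complete Theorem 2 and Corollary 3.

## 2. COLLARS AND QUADRATIC DIFFERENTIALS

2.1. **Notation.** An *essential curve* in $Y$ is a simple closed curve that is neither contractible nor peripheral in $Y$. The lengths $l_q(\alpha)$ and $l_\sigma(\alpha)$ are infima over the free homotopy class in $S$, and $s\ge\epsilon$ is the least value of $l_\sigma$ on essential curves in $Y$. Unless otherwise stated, lengths, norms, the closed balls $B(x,t)$ and the area $dA$ are hyperbolic. The constants in $O(\cdot)$ and $\asymp$ are absolute. The *height* of an annulus is $2\pi$ times its modulus.

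2.2. **Tubes and blocks.** For the following facts see [Bus92, Chapter 4]. A simple closed geodesic of length $\ell$ has a standard collar of half-width $\operatorname{arcsinh}(1/\sinh(\ell/2))$. A cusp has a standard collar bounded by a horocycle of length $2$. The collars of the cusps and of disjoint simple geodesics are disjoint. Primitive geodesics of length less than $2\operatorname{arcsinh}1$, which we call *short*, are simple and disjoint.

The *tube* of a short geodesic or a cusp consists of the points of its collar at distance more than $1/2$ from the boundary. Its closure is foliated by equidistant curves or horocycles, called *parallels*. The boundary parallels have length $\asymp1$. The tube has a conformal coordinate $w=\xi+i\theta$, with $\theta\in\mathbb R/2\pi\mathbb Z$. For a geodesic of length $\ell$, its height lies between $2\pi^2/\ell-C$ and $2\pi^2/\ell$.

A *block* is a component of the complement of all the tubes. On blocks the injectivity radius is at least an absolute constant $r_0\le1$. Put
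$$r(x)=\tfrac1{10}\min(r_0,\operatorname{inj}(x)),\qquad B_x=B(x,r(x)).$$
The function $r$ is $\frac1{10}$-Lipschitz. In a tube the hyperbolic length element is $\asymp r\,|dw|$.

Call a move from $x$ to a point of $B_x$ a *step*. One can go round a parallel in $O(1)$ steps, and cross the tube of a geodesic of length $\ell$ in $O(1/\ell)$ steps. By an area count, any two points of a block $Z$ are joined by $O(|\chi(Z)|)$ steps.

The *core* $Y_0$ is $Y$ minus the tubes of its boundary curves and cusps. It is a compact union of blocks and $O(|\chi(Y)|)$ tubes, which we call *inner*. It contains the geodesic representative of every essential curve in $Y$. On $Y_0$ we have $r\ge c\min(1,s)$.

2.3. **Transverse curves.**

**Lemma 6.** *Every essential curve $b$ in $Y$ has nonzero intersection number with an essential curve $\beta$ in $Y$ such that $l_\sigma(\beta)\le 2l_\sigma(b)+C\log(2+N/s)$.*

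*Proof.* Cut $Y$ along the geodesic $b$ and grow a collar from one side. At width $t$ its area is $l_\sigma(b)\sinh t$. So it touches itself or a boundary geodesic by the width $\operatorname{arcsinh}(2\pi N/s)$, and this produces a simple orthogeodesic. If the orthogeodesic ends on $\partial Y$, go round that boundary curve and return. We obtain, from each side of $b$, an essential simple arc back to $b$ of length $O(\log(2+N/s))$.

If one of the two arcs joins opposite sides, or if the arcs meet, their union contains a simple arc joining opposite sides. Closing it up along $b$ gives a curve crossing $b$ once. Otherwise join the two arcs across a thin annulus about $b$. The resulting simple curve crosses $b$ twice and forms no bigon with it. □

2.4. **The conformal factor.** Let $\bar S$ be the compactification of $S$. We treat $\Delta$ as measure-valued, with $\Delta\log|z|=2\pi\delta_0$. Write the flat length element as $e^u$ times the hyperbolic one. Let $P$ be the sum of the punctures and let $E_q=\operatorname{div}(q)+P$, an effective divisor of degree $4g-4+n$. Then, on $\bar S$,
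$$\Delta u=\mu-dA,\qquad \mu=\pi(E_q+P).\tag{1}$$
At a puncture, this follows from $u=\frac12\log|\phi|+\log|z|+\log\log(1/|z|)$, where $q=\phi\,dz^2$ in the standard cusp coordinate.

More generally, call a continuous function $u:\bar S\to[-\infty,\infty)$ *admissible* if it equals $-\infty$ exactly on a finite set containing the punctures, is locally Lipschitz elsewhere, and has $\mu=\Delta u+dA\ge0$. The mass of $\mu$ is then $2\pi N$. The truncation $\varphi=\min((u-t)^+,L)$ satisfies $\int|\nabla\varphi|^2dA=\int\varphi\,dA-\int\varphi\,d\mu$. Hence
$$\int_{t<u<t+L}|\nabla u|^2\,dA\le\int\varphi\,dA\le2\pi NL.\tag{2}$$

Suppose $u$ comes from a quadratic differential. By (2), Cauchy–Schwarz, the coarea formula and Sard's theorem, every unit interval contains a *good level*. By this we mean a regular value of $u$ and of $u|_{\partial Y_0}$ whose level set has length at most $4\pi N$.

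2.5. **Hörmander's estimate.** We use the following case of [Dem12, Corollary 5.3]. To obtain it, view quadratic differentials as $(1,0)$-forms with values in the canonical bundle, whose hyperbolic metric is multiplied by $e^{-2v}$.

**Theorem 7.** *Let $\delta>0$, and let $v\in L^1_{\rm loc}(S)$ satisfy $\Delta v\ge-(1-\delta)\,dA$ on $S$. Let $F$ be a smooth, compactly supported section of the square of the canonical bundle, with $\int|\bar\partial F|^2e^{-2v}dA<\infty$. Then there is a section $G$ such that $F-G$ is holomorphic on $S$ and*
$$\int|G|^2e^{-2v}dA\le\frac C\delta\int|\bar\partial F|^2e^{-2v}dA.$$

## 3. LOCAL SIZE

For an admissible $u$, define the *local size* and its extremes by
$$m(x)=\max_{B_x}u,\qquad m_-=\min_{Y_0}m,\qquad m_+=\max_{Y_0}m.$$
We also write $M(x,\rho)=\max_{B(x,\rho)}u$.

3.1. **Estimates in a disc.**

**Lemma 8.** *Let $0\le\rho<10r(x)$ and $L>0$, and suppose $M=M(x,\rho)$ is finite. Let $E$ be the set of $t\in(\rho,10r(x))$ for which $\min_{\partial B(x,t)}u\le M-1-L$. Then $\int_E dt/t\le16\pi N/L$.*

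*Proof.* On the open ball of radius $10r(x)$, the function $\varpi=2\log\cosh(d(x,\cdot)/2)$ satisfies $\Delta\varpi=dA$ and $0\le\varpi\le1$. So $u+\varpi$ is subharmonic, and each circle of radius $t>\rho$ has a point where $u\ge M-1$.

Truncate $u$ between $M-1-L$ and $M-1$. For $t\in E$ the truncation oscillates by $L$ on a circle of length at most $8t$. Its squared gradient therefore has integral at least $L^2/(8t)$ over that circle. Integrate in $t$ and apply (2). □

**Lemma 9.** *For admissible $u$ the following hold.*

(a) *If $y\in B_x$, then $|m(x)-m(y)|\le CN$.*

(b) *Every path from $x$ to $\partial B_x$ has a subset of length at least $r(x)/4$ on which $u\ge m(x)-CN$.*

(c) *If $\nu$ is a probability measure on $B_x$ with $\nu(B(p,t))=O(t/r(x))$ for all $p$ and $t$, then $\int u\,d\nu=m(x)+O(N)$.*

*Proof.* Lemma 8 with $L=64\pi N$ gives the following.

(∗) If $0<\rho\le5r(x)$, then for at least half of the radii $t\in(\rho,2\rho)$ we have $u\ge M(x,\rho)-CN$ on all of $\partial B(x,t)$.

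Let $\rho\le3r(x)$ and $\rho<d(x,p)\le3\rho/2$. Every circle about $p$ with radius in $(\rho/2,\rho)$ meets $B(x,\rho)$. Applying (∗) at $p$ shows that $M(x,3\rho/2)\le M(x,\rho)+CN$. By iteration,
$$M(x,4r(x))\le M(x,r(x)/2)+CN.$$
This gives (a), since $B_y\subset B(x,4r(x))$ and $B_x\subset B(y,4r(y))$. Together with (∗) for $\rho=r(x)/2$, it gives (b).

For (c), the function $M(x,2r(x))+1-u-\varpi$ is nonnegative and superharmonic on $B(x,2r(x))$. It is thus the sum of a harmonic function $H\ge0$ and the Green potential of $\mu$. It is $O(N)$ at some point of $B_x$, so $H=O(N)$ on $B_x$ by Harnack's inequality. The Green potential of $\nu$ is $O(1)$, so the Green potential of $\mu$ has $\nu$-integral $O(N)$. □

3.2. **Trivial sets.** Call a compact connected subset of $Y_0$ *trivial* if it lies in a disc or a peripheral annulus cut off by a simple closed curve in the interior of $Y_0$.

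**Lemma 10.** (a) *If a Lipschitz function $\varphi$ on $Y_0$ vanishes outside a trivial set, then $\int_{Y_0}\varphi^2dA\le36\int_{Y_0}|\nabla\varphi|^2dA$.*

(b) *Let $W_-,W_+\subset Y_0$ be disjoint, nontrivial, compact connected subsurfaces whose frontiers are closed curves in the interior of $Y_0$. Then each frontier contains an essential curve.*

*Proof.* (a) Lift the disc to $\mathbb H^2$, or the annulus to its annular cover. The lift lies in a region $\rho\ge\rho_0$ with metric $d\rho^2+J(\rho)^2d\theta^2$. Here $J$ is a multiple of $\sinh\rho$, $e^\rho$ or $\cosh\rho$, and in the last case $\rho_0\ge\operatorname{arcsinh}1-\frac12$. In every case $J'\ge J/3$. Integration by parts gives
$$\tfrac13\int\varphi^2J\,d\rho\le\int\varphi^2J'\,d\rho\le2\int|\varphi\,\partial_\rho\varphi|\,J\,d\rho,$$
and Cauchy–Schwarz finishes the argument.

(b) Suppose every frontier curve of $W_-$ cuts off a disc or a peripheral annulus. None of these contains $W_-$, so together they cover its complement. Then $W_+$ is trivial, a contradiction. The same argument applies to $W_+$. □

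3.3. **Distortion and oscillation.**

**Theorem 11.** *For every $q$ and every essential curve $\alpha$ in $Y$,*
$$m_--CN\le\log\frac{l_q(\alpha)}{l_\sigma(\alpha)}\le m_+.\tag{3}$$
*Moreover,*
$$m_+-m_--C\big(N+\log^+(1/s)\big)\le\log D(q,Y)\le m_+-m_-+CN.\tag{4}$$

*Proof.* The geodesic $\alpha$ lies in $Y_0$, where $u\le m_+$. This gives the upper bound in (3).

For the lower bound, lift $\alpha$ to an axis $\tilde\alpha$ in a component $\tilde Y_0$ of the preimage of $Y_0$. Let $\Pi:\mathbb H^2\to\tilde\alpha\cong\mathbb R$ be the nearest point projection. The components $H_j$ of $\mathbb H^2\setminus\tilde Y_0$ are horoballs or neighbourhoods of half-planes. Their $\frac12$-neighbourhoods are disjoint and miss $\tilde\alpha$. Their $\frac14$-neighbourhoods are therefore convex sets at distance at least $\frac14$ from $\tilde\alpha$, and $\Pi$ has oscillation $O(1)$ on each of them. Put
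$$\Pi'=\Pi+\sum_j\big(1-4d(\cdot,H_j)\big)^+\big(\inf_{H_j}\Pi-\Pi\big).$$
This function is $C$-Lipschitz and constant on each $H_j$. It increases by $l_\sigma(\alpha)$ under the deck transformation of $\alpha$.

Lift the $k$-th iterate of any representative of $\alpha$, and subdivide it as follows. From a point $x\in\tilde Y_0$, proceed until reaching $\partial B_x$. From any other point, proceed until reaching $\tilde Y_0$. On pieces of the second kind $\Pi'$ is constant. On a piece of the first kind it changes by $O(r(x))$. By Lemma 9(b), each such piece, except perhaps the last, has flat length at least $r(x)e^{m_--CN}$. The total change of $\Pi'$ is $k\,l_\sigma(\alpha)$. Letting $k\to\infty$ proves (3), and hence the upper bound in (4).

For the lower bound in (4), we may assume that $m_+-m_-$ exceeds a large multiple of $N$. Choose $x,y\in Y_0$ with $m(x)=m_-$ and $m(y)=m_+$. We construct nontrivial sets $U_\pm\subset Y_0$ such that
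$$m\le m_-+CN\ \text{ on }U_-,\qquad m\ge m_+-CN\ \text{ on }U_+.\tag{5}$$
If $x$ or $y$ lies in an inner tube, take the parallel through it. Otherwise the point lies in a block. Since tubes lift to convex sets, a half-disc of $B_x$ or $B_y$ then lies in that block too. Let $L=C_1N$, with $C_1$ large.

For $x$, choose a good level $t\in(m_-+L,\,m_-+L+1)$. Let $U_-$ be the component of $Y_0\cap\{u\le t\}$ containing the half-disc. Let $\varphi=\min(t-u,L)$ on $U_-$ and $\varphi=0$ elsewhere in $Y_0$. Then $\int\varphi^2dA\ge cL^2$, while $\int|\nabla\varphi|^2dA\le2\pi NL$ by (2). For large $C_1$, Lemma 10(a) shows that $U_-$ is nontrivial. Each $p\in U_-$ has $r(p)\le r(x)$, so $U_-$ contains a path from $p$ to $\partial B_p$. Lemma 9(b) gives (5) on $U_-$.

For $y$, apply Lemma 9(b) to the radii of the half-disc. It shows that $u\ge m_+-C_0N$ on a subset of $Y_0$ of area at least $c$, for an absolute $C_0$. Choose a good level $t'$ less than $1$ below $m_+-C_0N-L$, and put $\varphi=\min((u-t')^+,L)$. The same two integral estimates hold. Applying Lemma 10(a) to each component of $Y_0\cap\{u\ge t'\}$, we see that one of them is nontrivial. Call it $U_+$. It satisfies (5) because $m\ge u$.

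Add to $U_\pm$ the components of $\partial Y_0$ that it meets, and take a thin regular neighbourhood $W_\pm$ in $Y_0$. By Lemma 9(a), the bounds (5) persist on $W_\pm$ with a larger $C$. Hence $W_-$ and $W_+$ are disjoint. Their frontiers have length $O(N)$, because the levels are good. By Lemma 10(b), these frontiers contain essential curves $a$ and $b$ respectively.

We have $l_q(a)\le e^{m_-+CN}$ and $l_\sigma(a)\ge s$. Let $\beta$ be the curve given by Lemma 6 for $b$. Every representative of $\beta$ passes through a point $p\in b$ and leaves $B_p$. So $l_q(\beta)\ge\min(1,s)\,e^{m_+-CN}$ by Lemma 9(b). Comparing $a$ with $\beta$ proves (4). □

## 4. PROOF OF THE MAIN THEOREM

Let $R(x,y)$ be the extremal distance between $B_x$ and $B_y$ in $S$. Thus $1/R(x,y)$ is the least Dirichlet energy of a function equal to $0$ on $B_x$ and $1$ on $B_y$, and $R(x,y)=0$ if the discs meet. Define
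$$R(Y)=\sup_{x,y\in Y_0}R(x,y).$$
Then
$$R(Y)\ge c/\min(1,s).\tag{6}$$
Indeed, take $x$ on the shortest essential geodesic. A point $y$ on it with $d(x,y)=9r(x)$ gives $R(Y)\ge c$. If $s$ is small, take $y$ in a block instead. Two cylinders of height $\pi^2/s-O(1)$ then separate $B_x$ from $B_y$.

4.1. **Proof of the inequalities in Theorem 4.** If $B(x,3r(x))$ meets $B(y,3r(y))$, then $R(x,y)=O(1)$ and $m(x)-m(y)=O(N)$. Suppose these balls are disjoint. Let $h:\bar S\to[0,1]$ equal $0$ on $B_x$ and $1$ on $B_y$, and be harmonic elsewhere. Then
$$\Delta h=(\nu_x-\nu_y)/R(x,y),$$
where $\nu_x$ and $\nu_y$ are probability measures on $\partial B_x$ and $\partial B_y$. By Harnack's inequality and the maximum principle in the surrounding annuli, they are comparable to normalized arclength. For every admissible $u$, Green's formula and Lemma 9(c) give
$$m(y)-m(x)=R(x,y)\Big(\int h\,dA-\int h\,d\mu\Big)+O(N).\tag{7}$$
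In particular,
$$m_+-m_-\le2\pi NR(Y)+CN.\tag{8}$$
With (4), this proves the upper bound.

The space of quadratic differentials has dimension $3g-3+n$. So there are differentials $q_x$ and $q_y$ vanishing to order at least $3g-4+n$ at $x$ and at $y$ respectively. They satisfy
$$\int h\,dE_{q_x}\le g,\qquad\int h\,dE_{q_y}\ge3g-4+n.$$
Subtract (7) for $q_y$ from (7) for $q_x$. By (1), the contributions of $dA$ and $P$ cancel, and the difference is at least $\pi(N-2)R(x,y)-CN$. Hence one of the two differentials has
$$m_+-m_-\ge\tfrac\pi2(N-2)R(x,y)-CN.$$
Now (4) and (6) give the lower bound. □

4.2. **Proof of the last assertion of Theorem 4.** The upper bound follows from Section 4.1 and (6). The lower bound also follows from Section 4.1 when $R(Y)$ exceeds a large absolute constant. In the remaining case $c\le s\le s_0$ by (6), and it suffices to prove $\log K(Y)\ge cN$ for large $N$. In this subsection only, constants may depend on $s_0$.

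Let $\alpha$ be an essential geodesic of length $s$. Its collar contains a cylinder $|\xi|<8\eta$, with $\eta\asymp1$, on which the hyperbolic length element is $\asymp|dw|$. Let $Q=\{|\xi|\le4\eta\}$. Let $V\ge0$ be the Green potential of $dA$ on $\bar S\setminus Q$, extended by zero. Then $\Delta V=-dA$ off $Q$, and $\Delta V\ge-dA$ everywhere.

The flux of $V$ across $\partial Q$ is $2\pi N-O(1)$. After replacing $w$ by $-w$ if necessary, at least half of it crosses $\xi=4\eta$. The mean of $V$ on the circle $\xi=6\eta$ is then at least $\eta N-C$. By Harnack's inequality, $V\ge cN$ on that whole circle.

Consider the convex function $\varphi(\xi)=\max(0,\xi+\eta,2\xi)$. Choose an integer $k\asymp N$ such that $k\varphi<V/2$ on $\xi=6\eta$. Define
$$v=\max(V/2,\,k\varphi)\ \text{ on }-4\eta\le\xi\le6\eta,\qquad v=V/2\ \text{ elsewhere}.$$
The two formulas agree near both ends of this cylinder, so $\Delta v\ge-\frac12dA$. Put
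$$F=\omega(\xi)\,e^{k(w+\eta)}dw^2,$$
where the cutoff $\omega$ equals $1$ for $|\xi|\le2\eta$ and $0$ for $|\xi|\ge3\eta$. Since $\varphi(\xi)-(\xi+\eta)=(|\xi|-\eta)^+$, Theorem 7 gives a holomorphic $q=F-G$ with
$$\int|G|^2e^{-2v}dA\le Ce^{-2k\eta}.$$
Near a puncture, $V=\log\log(1/|z|)+O(1)$. The finiteness of this integral therefore forces $q$ to have at most a simple pole there.

On $|\xi|<\eta$ the function $G/F$ is holomorphic, and its $L^2$ norm is $O(e^{-k\eta})$. For large $N$ it follows that $|q|\asymp|F|$ on $|\xi|\le\eta/2$. The circle $\xi=-\eta/2$ shows that $l_q(\alpha)\le Ce^{k\eta/4}$. Every representative of the curve $\beta$ of Lemma 6 crosses the cylinder $0\le\xi\le\eta/2$, so $l_q(\beta)\ge ce^{k\eta/2}$. Since $l_\sigma(\beta)=O(\log N)$, we get $\log D(q,Y)\ge cN$. □

4.3. **Proof of Theorem 1.** Any two points of $Y_0$ are joined by $O(|\chi(Y)|/\epsilon)$ steps. Lemma 9(a) and (4) give the upper bound.

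For the converse, let $k=|\chi(Y)|$. Decompose $Y$ into a chain of pants $P_1,\dots,P_k$, so that each interior curve joins some $P_j$ to itself or to $P_{j+1}$. Give these curves length $\epsilon$. Extend to a pants decomposition of $S$, and give all its other curves, including $\partial Y$, a very small length $\delta$. By the collar theorem there are no other short geodesics, so $Y$ is a thick piece.

Consider the function equal to $j$ on the $\frac1{10}$-neighbourhood of the block in $P_j$, and to $0$ on the corresponding neighbourhoods of the other blocks. Extend it linearly in $\xi$ across the tubes of geodesics, and as a constant in the cusps. As $\delta\to0$, its energy is at most $Ck\epsilon+o(1)$. Thus $R(Y)\ge c(k-1)^2/(k\epsilon)$ for small $\delta$. Using (6) when $k=1$, we get $R(Y)\ge ck/\epsilon$ in all cases. Theorem 4, with $s_0=2\operatorname{arcsinh}1$, completes the proof. □

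## 5. THE LEADING COEFFICIENT

We prove the upper bounds in Theorem 2. Put $\Lambda=2\pi^2/\epsilon$, which bounds the height of every inner tube.

In the closed tube of any short geodesic of $S$, write $q=\phi(w)\,dw^2$. Let $f(\xi)$ be the mean of $\log|\phi|$ over the parallel. By Jensen's formula, $f$ is convex and piecewise linear, with integer slopes. By Lemma 9(a) and (c), every point $x$ of the parallel satisfies
$$f(\xi)=2m(x)+2\log r(x)+O(N).$$

For each block $Z$ of $S$, we can therefore choose a closed interval $I_Z$ of length $O(N|\chi(Z)|)$ containing $2m(Z)$ and the values of $f$ on $\partial Z$. The lengths of these intervals add up to $O(N^2)$.

Let $I$ be the union of the $I_Z$ with $Z\subset Y$ and of the ranges of $f$ on the closed inner tubes. It is an interval, because $Y_0$ is connected. Call the components of $I\setminus\bigcup_{Z\subset S}I_Z$ *gaps*. Then
$$m_+-m_-\le\frac12\sum_{\text{gaps }J}|J|+O(N^2+|\log\epsilon|).\tag{9}$$

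For a gap $J$, let $\kappa$ be the sum of $|\chi(Z)|$ over the blocks with $I_Z$ above $J$. A convex function attains its maximum at an endpoint, so $1\le\kappa\le N$. Different gaps have different values of $\kappa$.

For generic $t\in J$, let $W_t$ be the union of the blocks above $J$, their cusp tubes, and the parts of the other tubes where $f\ge t$. By convexity, each of these parts is attached to a block above $J$. We have $\chi(W_t)=-\kappa$.

Suppose $W_t$ has $p$ punctures and $k$ boundary parallels, at which the outward slopes of $f$ are $-d_1,\dots,-d_k$. Each $d_j$ is a positive integer. By the argument principle, the number of zeros minus poles of $q$ in $W_t$, with the punctures filled in, is $2(\kappa-p)-\sum d_j$. This number is at least $-p$. Hence
$$d_1+\dots+d_k\le2\kappa-p.\tag{10}$$

5.1. **An arbitrary thick piece.** Since $\kappa\le2g-2+k+p$, inequality (10) gives
$$d_j\le2\kappa-p-(k-1)\le\kappa+\min(\kappa,2g).$$
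Each value in $J$ is attained on an inner tube that has an end above $J$. Along this tube $f$ rises from that value to the top of $J$, with slope bounded as above. Therefore $|J|\le\Lambda(\kappa+\min(\kappa,2g))$. Finally,
$$\sum_{\kappa=1}^N\big(\kappa+\min(\kappa,2g)\big)=N^2-\frac{n^2}2+O(N).\tag{11}$$
With (9) and (4), this proves the upper bound in Theorem 2(1).

5.2. **A closed thick surface.** Now $Y=S$, and every tube is inner.

Suppose $\kappa<N$. Let $k'\ge1$ be the number of tubes joining a block above $J$ to a block below it. The blocks above $J$, with the tubes between them, form a surface of Euler characteristic $-\kappa$ with $k'$ boundary curves. So $k'\equiv\kappa\pmod2$.

On each of the $k'$ tubes, convexity shows that $|J|$ is at most $\Lambda$ times the absolute slope just below the top of $J$. By (10), $|J|\le2\kappa\Lambda/k'$. This is at most $2\kappa\Lambda$ for odd $\kappa$, and at most $\kappa\Lambda$ for even $\kappa$.

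Suppose $\kappa=N$. On some tube, $f$ then descends through all of $J$ and rises through it again. If $d_1,d_2$ are its two absolute slopes just below the top of $J$, then $|J|(1/d_1+1/d_2)\le\Lambda$ and $d_1+d_2\le2N$. Thus $|J|\le N\Lambda/2$.

The coefficients of $\Lambda$ add up to
$$\sum_{\kappa<N\text{ odd}}2\kappa+\sum_{\kappa<N\text{ even}}\kappa+\frac N2=3(g-1)^2.\tag{12}$$
So (9) gives
$$m_+-m_-\le3\pi^2(g-1)^2/\epsilon+O(g^2+|\log\epsilon|).$$
By (4), this is the upper bound in Theorem 2(2). It also gives the lower bound in Corollary 3: the area of $q$ is at most $2\pi Ne^{2m_+}$, and by (3) every essential curve has flat length at least $\epsilon e^{m_--CN}$. □

## 6. CLOSED SURFACES

We prove Theorem 5. Let $Y=S$ be closed and of large genus. Write
$$T=T(S),\qquad R=R(S),\qquad\mathcal E=R\sqrt N,\qquad r_1=\min_S r.$$
By (6), $R\ge c$ and $r_1\ge c/R$. So $\log N$ and $\log(1/r_1)$ are $O(\mathcal E)$. Each $V_a$ is admissible, and its local size is $O(N)$ along $a$ by Lemma 9(b). Hence (8) gives $T\le CNR$.

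Apply Lemma 8 at a point $p$, with $\rho=0$ and $L=\sqrt N$. The radii in $(0,r(p))\setminus E$ have measure at least $r(p)e^{-16\pi\sqrt N}$. Consequently, for every $q$,
$$\text{each path from $p$ to $\partial B_p$ has flat length at least }e^{u(p)-C\mathcal E}.\tag{13}$$

6.1. **The size of $T$.** Let $a$ be a shortest closed geodesic. By area, its length $s$ is $O(\log N)$. The function $\varphi=\min(1,d(\cdot,a))$ equals $1$ outside a set of area at most $3s$. Since $\int|\nabla V_a|^2dA=\int V_a\,dA\le2\pi NT$,
$$2\pi N-3s\le\int\varphi\,dA=\int\nabla\varphi\cdot\nabla V_a\,dA\le(3s)^{1/2}(2\pi NT)^{1/2}.$$
Thus $T\ge cN/\log N$.

6.2. **The upper bound.** Given $q$, choose a good level $t\in(\max u-T-1,\,\max u-T)$. If $\{u\le t\}$ contained an essential curve $a$, the maximum principle would give $u\le t+V_a<\max u$ everywhere, which is absurd. So the components of $\{u\le t\}$ lift to compact subsets of $\mathbb H^2$. These have perimeter at most $4\pi N$, and hence diameter at most $2\pi N$.

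A path in $\mathbb H^2$ that reaches distance $2\pi N+2$ from its starting point must therefore pass through a point $p$ with $u(p)>t$ and then leave $B_p$. By (13), its flat length is at least $e^{t-C\mathcal E}$. Cutting the lifts of high iterates of a curve $\alpha$ into such paths gives
$$e^{t-C\mathcal E}\le l_q(\alpha)/l_\sigma(\alpha)\le e^{\max u}.$$
Hence $\log K(S)\le T+C\mathcal E$. Comparing this with the lower bound in Theorem 4 shows that $R\le C(1+T/N)$ for large $g$. By Section 6.1,
$$\mathcal E\le CT\log N/\sqrt N.\tag{14}$$
This proves the upper bound.

6.3. **The lower bound.** Choose $a$ and $y$ so that $V=V_a$ satisfies $V(y)=\max V\ge T-1$. Put $\rho=r_1e^{-\sqrt N}$.

Every circle with radius in $(\rho,r_1)$ centred on $a$ meets $a$. By Lemma 8, $V\le C\sqrt N$ within distance $\rho$ of $a$. In particular $B(y,\rho)$ misses $a$. Harnack's inequality, applied to $V(y)-V$ corrected by a bounded function, gives $V\ge T-C$ on $B(y,\rho/2)$.

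Let $\psi$ solve $\Delta\psi=2\pi\delta_y-dA/N$, with $\max\psi=0$. Since $N\psi$ is admissible, (8) gives $\max_{B_y}\psi\ge-CR$. On $B(y,2r(y))$ we can write
$$\psi=\log\big(d(y,\cdot)/r(y)\big)+H+O(1),$$
with $H$ harmonic. The maximum principle gives $H\le C$, and then Harnack's inequality gives $H\ge-CR$ on $B_y$.

Put $v=(1-2/N)V+\psi$, so that $\Delta v\ge-(1-1/N)\,dA$. The estimates above, together with $T/N=O(R)$, give
$$v\ge T-C\mathcal E\ \text{ on }B(y,\rho/2)\setminus B(y,\rho/4),\qquad v\le C\mathcal E\ \text{ within distance }\rho\text{ of }a.$$
Choose $F$ supported in $B(y,\rho/2)$ and holomorphic on $B(y,\rho/4)$, with $|F(y)|=1$ and $|\bar\partial F|\le C/\rho$. Theorem 7 gives a holomorphic $q=F-G$ with
$$\int|G|^2e^{-2v}dA\le e^{-2T+C\mathcal E}.$$
Since $e^{-2v}$ is not integrable at $y$, we have $G(y)=0$. Within distance $\rho/2$ of $a$ we have $q=-G$, so the mean value inequality gives $|q|^2\le e^{-2T+C\mathcal E}$ on $a$. As $|q|=e^{2u}$, this says that
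$$u(y)=0,\qquad\max_au\le-T/2+C\mathcal E.$$

It remains to find the two curves. Choose a good level $t$ less than $1$ above $\max_au$. The component of $\{u\le t\}$ containing $a$ is nontrivial.

Next choose a good level $t'$ less than $1$ below $-C_1\mathcal E$, and put $\varphi=(u-t')^+$. Suppose every component of $\{u\ge t'\}$ is trivial. Lemma 10(a) and (2) give $\int\varphi^2dA\le36\int\varphi\,dA$, so $\int\varphi^2dA\le CN$. The mean value inequality on $B_y$ then yields
$$-t'=\varphi(y)\le1+C\sqrt N/r_1\le C\mathcal E.$$
This is false for large $C_1$. So some component is nontrivial.

By (14), $t<t'$ for large $g$. Lemma 10(b) gives essential curves $a'\subset\{u=t\}$ and $b\subset\{u=t'\}$, both of length at most $4\pi N$. Let $\beta$ be the curve of Lemma 6 for $b$. Then $l_q(a')\le4\pi Ne^t$, and $l_q(\beta)\ge e^{t'-C\mathcal E}$ by (13). Therefore
$$\log D(q,S)\ge t'-t-C\mathcal E\ge T/2-C\mathcal E.$$
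With (14), this finishes the proof. □

## 7. TWO EXAMPLES

We now prove the lower bounds in Theorem 2. We may assume that $\epsilon$ is below a small absolute constant, since otherwise the error terms absorb the main terms. Put $\Lambda'=2\pi^2/\epsilon-C_*$, where $C_*$ is a large absolute constant.

7.1. **A differential on the sphere.** Take points $z_1>\dots>z_M>0$ with
$$\Lambda_k=\log(z_k/z_{k+1})\in[\Lambda'/2,\,2\Lambda'].$$
Take orders $e_k\in\{1,3\}$ with $e_1=e_2=1$, and put $d_k=e_1+\dots+e_k-2$. Define
$$q_0=\phi(z)\frac{dz^2}{z^2},\qquad\phi(z)=\frac{z^{d_M}}{\prod_k(z-z_k)^{e_k}}.$$
We will always have $M\ge4$, so $q_0$ is holomorphic at $0$ and $\infty$. Set $z_{M+1}=0$. Because the $z_k$ decrease geometrically,
$$|\phi(z)|\asymp\lambda_k\,|z/z_k|^{d_k}\,|1-z/z_k|^{-e_k}\quad\text{for }2z_{k+1}\le|z|\le2z_k,\tag{15}$$
where the constants $\lambda_k$ satisfy $\lambda_{k+1}=\lambda_ke^{-d_k\Lambda_k}$. Let $A_k=\{2z_{k+1}<|z|<z_k/2\}$. Since $d_2=0$, we have $|\phi|\asymp\lambda_2$ on $A_2$.

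Let $\alpha$ be the circle $|z|=2z_{M-1}$. Let $\beta$ be the boundary of the sector $\{z_3/2\le|z|\le2z_2,\ |\arg z|\le1\}$. In each example these curves, or lifts of them, will be essential in a single thick piece $Y$, and $\beta$ will cross $A_2$, or a lift of it, essentially. By (15),
$$l_q(\alpha)\le e^{CN}\lambda_{M-1}^{1/2},\qquad l_q(\beta)\ge c\lambda_2^{1/2}.$$
The Schwarz lemma, applied to discs of radius $|z|/10$, bounds the hyperbolic length element along $\beta$ by $C|dz/z|$. So $l_\sigma(\beta)\le C/\epsilon$, and
$$\log D(q,Y)\ge\frac12\sum_{k=2}^{M-2}d_k\Lambda_k-C(N+|\log\epsilon|).\tag{16}$$

To verify thickness we use *joints*, by which we mean incompressible pairs of pants in $S$ of diameter $O(1)$. A joint cannot lie inside a collar, so it reaches only a bounded depth into one. Hence a geodesic $\gamma$ of length less than $\epsilon$ is the core of an annulus $Q_\gamma$, of height at least $2\pi^2/\epsilon-O(1)$, that misses every joint.

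7.2. **A closed thick surface.** Let $M=2g+2$, and let every $e_k$ be $1$, so that $d_k=k-2$. Take $\Lambda_k=2\Lambda'$ for odd $k$ and $\Lambda_k=\Lambda'$ for even $k$, except that $\Lambda_2=\Lambda_{2g}=\Lambda'/2$. Let $S$ be the closed surface $y^2=\prod(z-z_k)$. The pullback $q$ of $q_0$ is holomorphic.

For $3\le k\le2g$, the preimage of $\{z_k/2\le|z|\le2z_k\}$ is a pair of pants. Its diameter is $O(1)$ by the Schwarz lemma, because the preimage of $\{z_k/3<|z|<3z_k\}$ is one of two fixed Riemann surfaces. The complement of these pants consists of the following annuli:

- one annulus of height at most $\Lambda_k/2$ over $A_k$, for odd $k$ with $3\le k\le2g-1$;
- two annuli of height at most $\Lambda_k$ over $A_k$, for even $k$ in the same range;
- one annulus of height $2\Lambda_2+O(1)$ over $|z|>2z_3$, and one of height $2\Lambda_{2g}+O(1)$ over $|z|<z_{2g}/2$.

So the pants are joints, and all the complementary annuli have height at most $\Lambda'+O(1)$. For large $C_*$, none of them can contain an annulus $Q_\gamma$. The systole of $S$ is therefore at least $\epsilon$.

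A lift of $\alpha$ is the core of the last annulus in the list. A lift of $\beta$ is isotopic to the preimage of the segment $[z_3,z_2]$, and it crosses each lift of $A_2$ once. So (16) applies. By (12),
$$\sum_{k=2}^{2g}d_k\Lambda_k=3(g-1)^2\Lambda'.$$
This proves Theorem 2(2). The area of $q$ is at least $c\lambda_2$, so after normalizing the area, the curve $\alpha$ also completes the proof of Corollary 3. □

7.3. **An arbitrary topological type.** We may assume $g+n\ge4$, since for bounded $N$ the error term in Theorem 2(1) absorbs the main term. Let $M=2g+n$, and let every $\Lambda_k$ be $\Lambda'$. Put $e_k=3$ at the $g$ indices
$$b_j=\min(2j+3,\;g+n+j),\qquad1\le j\le g,$$
and $e_k=1$ at all other indices. Then $b_j\ge5$, and
$$d_k\ge k+\min(k,2g)-6.\tag{17}$$
Let $a_j$ be the index of the $j$-th simple pole. Since $b_j-j\ge j$, we have $a_j<b_j$. We form a handle from each pair $z_{a_j},z_{b_j}$.

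Near $z_k$, use the coordinate $\tau=k(z/z_k-1)$. Since $|d_k|\le3k$, formula (15) gives
$$q_0=\lambda_kk^{e_k-2}\,U(\tau)\,\tau^{-e_k}d\tau^2\quad\text{for }|\tau|<\tfrac1{10},$$
where $U$ is holomorphic and $|U|\asymp1$. Integrate $\sqrt{q_0}$ term by term. No logarithm appears, because $e_k$ is odd. The function $\zeta=(\frac12\int\sqrt{q_0})^2$ is univalent on a disc $|\tau|<c$, and in this coordinate $q_0=d\zeta^2/\zeta$. The image of the disc contains $\{|\zeta|\le c\lambda_k/k\}$ if $e_k=1$, and contains $\{|\zeta|\ge Ck\lambda_k\}$ if $e_k=3$.

The first three slopes $d_k$ are $-1,0,1$, and $d_k\ge k-2$ for all $k$. So for $a=a_j$ and $b=b_j$,
$$\lambda_a\ge\lambda_{b-1}\ge e^{(b-3)\Lambda'}\lambda_b.$$
As $\Lambda'$ is large, there is a radius $\rho_j$ with $Cb\lambda_b<\rho_j<c\lambda_a/a$. Remove the disc $|\zeta|<\rho_j$ about $z_a$ and the disc $|\zeta|>\rho_j$ about $z_b$. Glue the two boundary circles by matching the values of $\zeta$.

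Do this for every $j$, and puncture the surface at the $n$ remaining simple poles. The result is a surface $S$ of type $(g,n)$, and $q_0$ descends to a quadratic differential $q$ on it.

The sphere minus the discs $|z-z_k|\le z_k/10$ embeds conformally in $S$. It is incompressible, since its complement consists of annuli and punctured discs. By the Schwarz lemma, the sets
$$\{z_k/2\le|z|\le2z_k,\ |z-z_k|\ge z_k/4\},\qquad2\le k\le M-1,$$
are joints. Let $W$ be their union with $A_2,\dots,A_{M-2}$.

An annulus $Q_\gamma$ misses the joints, and for large $C_*$ it is too high to lie in any $A_k$. It therefore misses $W$, and so $W$ lies in a single thick piece $Y$. The curves $\alpha$ and $\beta$ are essential in $W$, hence in $Y$, and $\beta$ crosses $A_2$ essentially. Since $M-2=N$, formulas (16), (17) and (11) give
$$\log D(q,Y)\ge\frac{\pi^2}{\epsilon}\Big(N^2-\frac{n^2}2\Big)-O\Big(\frac N\epsilon+N^2\Big).$$
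This completes the proof of Theorem 2. □
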